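# The dimension spectrum of the harmonic Moyal plane, one eigenspace at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gayral and Wulkenhaar showed that the Moyal spectral triple with harmonic propagation is regular, has metric dimension $d$, and has simple dimension spectrum $d-\mathbb N$ with local residues. We give a short elementary proof. We compute traces on each eigenspace of $D^2$, using one Gaussian integral and Taylor's formula for a scalar function. The zeta functions then reduce to Hurwitz zeta functions. We also exhibit a pole at every point of $d-\mathbb N$. The Dixmier trace formula follows from a single algebraic identity.

## 1. Introduction

### The spectral triple

Let $d=2m$, let $\Omega>0$, and let $\Theta$ be an invertible real skew-symmetric $d\times d$ matrix. Put $\mathbb N=\{0,1,\dots\}$ and
$$g=\big(1+\tfrac14\Omega^2\Theta^t\Theta\big)^{-1}.$$
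The Moyal algebra $\mathcal A$ is the Schwartz space $\mathcal S(\mathbb R^d)$ with the product $f\star\psi=L(f)\psi$, where
$$L(f)=\int\hat f(\xi)\,U_\xi\,d\xi,\qquad U_\xi\psi(x)=e^{i\xi\cdot x}\psi(x+\tfrac12\Theta\xi),\qquad f(x)=\int\hat f(\xi)e^{i\xi\cdot x}d\xi. \tag{1}$$
It acts on the first factor of $\mathcal H=L^2(\mathbb R^d)\otimes\bigwedge\mathbb C^d$. We call operators on the second factor *matrices*.

Let $c_\mu=(\partial_\mu+\Omega x_\mu)/\sqrt{2\Omega}$, so that $[c_\mu,c_\nu^*]=\delta_{\mu\nu}$. Let $\eta_1,\dots,\eta_d$ be matrices with $\{\eta_\mu,\eta_\nu\}=0$ and $\{\eta_\mu,\eta_\nu^*\}=\delta_{\mu\nu}$. The Dirac operator is
$$D=\sqrt{2\Omega}\,\sum_\mu\big(c_\mu\eta_\mu^*+c_\mu^*\eta_\mu\big).$$
In the notation of [GW], $\Omega=\tilde\Omega$, and the choices $\eta_\mu=b_\mu$ and $\eta_\mu=-ib_\mu^*$ give $\mathcal D_1$ and $\mathcal D_2$. So we treat both operators at once. Put
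$$\Delta=1+D^2,\qquad \Lambda=\Delta^{1/2},\qquad \delta=[\Lambda,\cdot\,],\qquad \nabla=[\Delta,\cdot\,].$$

The commutation relations give $D^2=2\Omega N$, where
$$N=N_b+N_f,\qquad N_b=\sum c_\mu^*c_\mu,\qquad N_f=\sum\eta_\mu^*\eta_\mu.$$
Thus $\Delta$ has eigenvalues $\lambda_n=1+2\Omega n$, $n\in\mathbb N$, and its eigenprojections $P_n$ have rank $O(\lambda_n^{d-1})$.

Let $\Psi$ be the algebra generated by all $\delta^p(L(f))$ and $\delta^p([D,L(f)])$, with $p\in\mathbb N$ and $f\in\mathcal A$. For bounded $b$, the function $\zeta_b(z)=\operatorname{Tr}(b\Lambda^{-z})$ is defined for $\Re z>2d$. The *dimension spectrum* is the set of singularities of the continuations of the $\zeta_b$, $b\in\Psi$.

### The theorems

**Theorem 1 (dimension spectrum).**

(a) *The triple is regular: $L(f)$ and $[D,L(f)]$ lie in $\bigcap_p\operatorname{dom}\delta^p$.*

(b) *For $b\in\Psi$, the function $\zeta_b$ extends meromorphically to $\mathbb C$. Its poles are simple and lie in $d-\mathbb N$. Suppose $b=\delta^{r_1}(A_1)\cdots\delta^{r_k}(A_k)$, where each $A_i$ is $L(f_i)$ or $[D,L(f_i)]$. Then every residue is a finite linear combination, with coefficients independent of the $f_i$, of integrals*
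$$\int x^{\beta_0}\star\partial^{\beta_1}f_1\star\cdots\star\partial^{\beta_k}f_k\;dx,\qquad \beta_i\in\mathbb N^d. \tag{2}$$

(c) *Every point of $d-\mathbb N$ is a pole of some $\zeta_b$, $b\in\Psi$. So the dimension spectrum is exactly $d-\mathbb N$.*

**Theorem 2 (metric dimension).** *For $f\in\mathcal A$, the singular values of $L(f)\Lambda^{-d}$ are $O(1/n)$. For every Dixmier trace,*
$$\operatorname{Tr}_\omega\big(L(f)\Lambda^{-d}\big)=\frac{\sqrt{\det g}}{\pi^m\,m!}\int f(x)\,dx.$$

### Previous work

These are the two theorems of Gayral and Wulkenhaar [GW], together with their regularity proposition. The commutative case is due to Wulkenhaar [W].

The proof of Theorem 1 in [GW] first replaces $\delta$ by $\nabla$ using iterated resolvent integrals. It then uses a multiple Laplace transform, a Duhamel expansion, Schatten-norm estimates of the remainders, and a Wick-type formula computed from the Mehler kernel. Their proof of Theorem 2 uses the factorization $\mathcal A=\mathcal A\star\mathcal A$, iterated trace-norm estimates of commutators, and the integration theory of [CGRS].

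I know of no other proof for this triple. Sarkar, Jim and Chowdhury [SJC] recently proved an analogue of Theorem 2 for a different class of Dirac operators with $d=2$. They use the Weyl symbol calculus, factorization and [CGRS].

### What is new

The main contribution is the proof. It uses none of the machinery just listed, no pseudodifferential calculus, and no result of [GW]. Part (b) is deduced from the expansion
$$\operatorname{Tr}(bP_n)\sim\sum_{j\ge0}\kappa_j(b)\,\lambda_n^{\,m-1-j/2}\qquad(n\to\infty), \tag{3}$$
which appears to be new for this triple. The argument in [GW] locates the possible poles but does not check that each one occurs. We prove (c) with explicit elements of $\Psi$.

Several ingredients are classical. Taking traces eigenspace by eigenspace is familiar from Zoll manifolds [CdV, GO] and from $SU_q(2)$ [C]. Lemma 1 is a form of the regularity criterion of Connes and Moscovici [CM], for which we give a direct proof. The recursion (8) is Gaudin's proof of Wick's theorem [G]. A tensor decomposition like that of Section 5 is used for the flat Moyal plane in [SZ].

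For Theorem 1 we need only the following basic rules of the Moyal product (see [GGISV]):

- It is associative and satisfies the Leibniz rule.
- Polynomials $p$ are multipliers of $\mathcal A$, and $\int p\star f=\int pf$.
- The Gaussian $h(x)=2^me^{-\langle x,|\Theta|^{-1}x\rangle}$ satisfies $h\star h=h$.

Identities between unbounded operators are understood on $\mathcal S=\mathcal S(\mathbb R^d)\otimes\bigwedge\mathbb C^d$. This space is a core for $\Lambda$, and $\sum_n P_n\psi$ converges to $\psi$ in $\mathcal S$ for each $\psi\in\mathcal S$.

## 2. Words and regularity

From (1),
$$[\partial_\mu,L(f)]=L(\partial_\mu f),\qquad [x_\mu,L(f)]=\tfrac i2\sum_\nu\Theta_{\mu\nu}L(\partial_\nu f). \tag{4}$$
Put $s_\mu^\pm=\eta_\mu^*\pm\eta_\mu$. Then $D=\sum_\mu(\partial_\mu s^-_\mu+\Omega x_\mu s^+_\mu)$, so
$$[D,L(f)]=\sum_\mu L(\partial_\mu f)\gamma_\mu,\qquad \gamma_\mu=s_\mu^-+\tfrac{i\Omega}2\sum_\nu\Theta_{\nu\mu}s_\nu^+. \tag{5}$$

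Call the operators $c_\mu,c_\mu^*$ *letters*. A *word of length $\ell$* is a product of $\ell$ letters and a matrix. We record two facts.

**(W1)** If $w$ has length $\ell$, then $w\Lambda^{-\ell}$ is bounded. Indeed, in the Hermite basis a product of $\ell$ letters is a weighted shift with weights $O((1+N_b)^{\ell/2})$.

**(W2)** By (4), the commutator of a letter with $L(f)$ is a linear combination of the $L(\partial_\mu f)$. So letters can be moved to the right of $L(f)$ at the cost of differentiating $f$. In particular, $\nabla L(f)$ is a sum of terms $L(\partial^\beta f)w$ with $w$ of length at most $1$. Also, $\nabla$ maps a word to a word of the same length.

Call a continuous operator $A:\mathcal S\to\mathcal S$ *admissible* if $\nabla^p(A)\Lambda^{-p}$ is bounded for every $p\ge0$. By (W1), (W2) and (5), matrices, $L(f)$ and $[D,L(f)]$ are admissible. Theorem 1(a) therefore follows from the next lemma.

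**Lemma 1.** *If $A$ is admissible, then $\delta^r(A)$ is bounded for every $r$.*

*Proof.* For $j\geq1$, let $E_j$ be the spectral projection of $\Lambda$ for $[j,j+1)$. Any operator $Z=E_iZE_j$ satisfies
$$\|\delta Z\|\le(|i-j|+2)\,\|Z\|,\qquad \|\nabla Z\|\ge(|i-j|-1)(i+j+1)\,\|Z\|.$$
The first bound follows from $\delta Z=(\Lambda-i)Z-Z(\Lambda-j)+(i-j)Z$. For the second, when $i>j$, subtract $\|Z\Delta\|\le(j+1)^2\|Z\|$ from $\|\Delta Z\|\ge i^2\|Z\|$. The case $i<j$ is symmetric.

Admissibility gives $\|\nabla^p(A)E_j\|\le C_p(j+1)^p$. Applying the second bound $p$ times, we find $\|E_iAE_j\|\le C'_p(1+|i-j|)^{-p}$ for every $p$. The first bound then gives
$$\|E_i\delta^r(A)E_j\|\le C(1+|i-j|)^{-2}.$$
Summing over the diagonals $i-j=\text{const}$ shows that $\delta^r(A)$ is bounded. ∎

The same proof covers the unitization used in [GW], which consists of the smooth functions that are bounded with all their derivatives. For such $f$, the operator $L(f)$ is still bounded and preserves $\mathcal S$ [GGISV].

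## 3. Traces on one eigenspace

A *moment functional* is a map $f\mapsto\int pf$ with $p$ a polynomial.

**Lemma 2.** *Let $w$ be a word of length $\ell$ and $f\in\mathcal A$. Then*
$$\operatorname{Tr}\big(L(f)wP_n\big)=Q(\lambda_n)+O(n^{-\infty}),$$
*where $Q$ is a polynomial of degree at most $m-1+\ell/2$ whose coefficients are moment functionals of $f$. If $w$ is a matrix $M$, the coefficient of $\lambda_n^{m-1}$ is a nonzero constant times $\operatorname{tr}(M)\int f$.*

*Proof.* For $|q|<1$, put
$$G_T(q)=\sum_n\operatorname{Tr}(TP_n)q^n,\qquad u=\frac{1-q}{1+q}.$$

*Step 1: no letters.* We have $U_\xi=e^{v\cdot c^*-\bar v\cdot c}$, where
$$v=\frac{i\xi-\frac12\Omega\Theta\xi}{\sqrt{2\Omega}},\qquad |v|^2=\frac{\langle\xi,g^{-1}\xi\rangle}{2\Omega}.$$
For a single oscillator, the $n$-th diagonal entry of $e^{vc^*-\bar vc}=e^{-|v|^2/2}e^{vc^*}e^{-\bar vc}$ is
$$e^{-|v|^2/2}\sum_j\binom nj\frac{(-|v|^2)^j}{j!}.$$
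Since $\sum_n\binom njq^n=q^j(1-q)^{-j-1}$, we obtain the classical formula
$$\operatorname{Tr}_{L^2}(U_\xi q^{N_b})=(1-q)^{-d}e^{-|v|^2/(2u)}.$$
Integrate against $\hat f$, and then take the Fourier transform of the Gaussian:
$$G_{L(f)M}(q)=\frac{\operatorname{tr}(Mq^{N_f})}{(1-q)^d}\int\hat f(\xi)\,e^{-\langle\xi,g^{-1}\xi\rangle/(4\Omega u)}\,d\xi, \tag{6}$$
$$G_{L(f)M}(q)=\Big(\frac\Omega\pi\Big)^m\sqrt{\det g}\;\frac{\operatorname{tr}(Mq^{N_f})}{(1-q^2)^m}\int f(x)\,e^{-\Omega u\langle x,gx\rangle}\,dx. \tag{7}$$

On the closed unit disc, $u$ and $1/u$ have nonnegative real part wherever they are finite. So we may differentiate under both integrals up to the boundary. The function
$$\Phi(q)=(1-q)^mG_{L(f)M}(q)$$
is smooth away from $q=1$ by (6), and away from $q=-1$ by (7). Hence it is smooth on the whole closed disc.

By (7), the Taylor coefficient of $\Phi$ of order $i$ at $q=1$ is a linear combination of the moments $\int f\,\langle x,gx\rangle^l$ with $l\le i$. If $f$ is replaced by $\partial^\beta f$, these moments vanish for $2l<|\beta|$. In that case $\Phi$ vanishes at $1$ to order at least $|\beta|/2$.

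*Step 2: removing letters.* Let $c=c_\mu$. Since $cP_n=P_{n-1}c$, with $P_{-1}=0$, cyclicity of finite-dimensional traces gives $G_{Tc}=qG_{cT}$ and $qG_{Tc^*}=G_{c^*T}$. Equivalently,
$$G_{Tc}=\frac q{1-q}\,G_{[c,T]},\qquad G_{Tc^*}=-\frac1{1-q}\,G_{[c^*,T]}. \tag{8}$$

Apply (8) repeatedly to $L(f)w$. Each application removes the last letter. The commutator then either removes a second letter or differentiates $f$ once. Hence $G_{L(f)w}$ is a finite linear combination of terms
$$q^a(1-q)^{-(\ell+|\beta|)/2}\,G_{L(\partial^\beta f)M}(q),\qquad a\in\mathbb N,\quad \ell+|\beta|\text{ even}.$$
By Step 1, each term has a pole of order at most $m+\ell/2$ at $q=1$. Taylor's formula at $q=1$ therefore gives
$$G_{L(f)w}(q)=\sum_{1\le i\le m+\ell/2}\frac{a_i(f)}{(1-q)^i}+R(q).$$
Here the $a_i$ are moment functionals, and $R$ is holomorphic in the disc and smooth on its closure.

The power series coefficients of $R$ are Fourier coefficients of a smooth function on the circle, so they are $O(n^{-\infty})$. The coefficient of $q^n$ in $(1-q)^{-i}$ is $\binom{n+i-1}{i-1}$, a polynomial of degree $i-1$ in $\lambda_n$. This proves the first assertion. The second follows by computing $\Phi(1)$ from (7). ∎

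The next lemma replaces $\delta$ by $\nabla$. Between two eigenspaces, each of these derivations acts as multiplication by a number. So only a scalar function has to be expanded.

**Lemma 3.** *Let $A_1,\dots,A_k$ be admissible, $r\in\mathbb N^k$, and $b=\delta^{r_1}(A_1)\cdots\delta^{r_k}(A_k)$. For $\alpha\in\mathbb N^k$, put $T_\alpha=\nabla^{\alpha_1}(A_1)\cdots\nabla^{\alpha_k}(A_k)$. There are constants $C_\alpha$ depending only on $r$, with $C_r=2^{-|r|}$, such that for every integer $K>|r|$,*
$$\operatorname{Tr}(bP_n)=\sum_{\alpha\ge r,\ |\alpha|<K}C_\alpha\,\lambda_n^{|r|/2-|\alpha|}\operatorname{Tr}(T_\alpha P_n)+O\big(\lambda_n^{\,d+k+(|r|-K)/2}\big). \tag{9}$$
*Here $\alpha\geq r$ is meant componentwise.*

*Proof.* Write $\lambda=\lambda_n$ and $n_0=n_k=n$. For each $(n_1,\dots,n_{k-1})\in\mathbb N^{k-1}$, put
$$y_i=\lambda_{n_{i-1}}-\lambda_{n_i},\qquad |y|=\sum_i|y_i|,\qquad t(y)=\operatorname{Tr}(P_{n_0}A_1P_{n_1}\cdots A_kP_{n_k}).$$
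The point $y\in(2\Omega\mathbb Z)^k$ determines the $n_i$, since $\lambda_{n_i}=\lambda+y_{i+1}+\dots+y_k$.

Replacing $A_i$ by $\nabla A_i$ multiplies $t(y)$ by $y_i$. Replacing it by $\delta A_i$ multiplies $t(y)$ by $\sqrt{\lambda_{n_{i-1}}}-\sqrt{\lambda_{n_i}}$. Thus
$$\operatorname{Tr}(T_\alpha P_n)=\sum_yy^\alpha t(y),\qquad \operatorname{Tr}(bP_n)=\lambda^{|r|/2}\sum_yF(y/\lambda)\,t(y), \tag{10}$$
where
$$F(y)=\prod_{i=1}^k\Big(\sqrt{1+y_i+\dots+y_k}-\sqrt{1+y_{i+1}+\dots+y_k}\Big)^{r_i}.$$

A crude bound on $t$ suffices. Choose $i$ with $|y_i|$ maximal and apply $\nabla^p$ to $A_i$. Admissibility, the rank bound on $P_n$, and $\lambda_{n_i}\le\lambda+|y|$ give
$$|y|^p\,|t(y)|=O\big(\lambda^d(\lambda+|y|)^{p/2}\big)\qquad\text{for every }p\in\mathbb N.$$
Use $p=K$ for the $O(\lambda^k)$ points with $|y|\le\lambda$. For the other points, use $|t(y)|=O(\lambda^d|y|^{-p/2})$ with $p>2(K+k)$. This yields
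$$\sum_y|y|^K|t(y)|=O\big(\lambda^{d+k+K/2}\big). \tag{11}$$
In particular, the sums in (10) converge absolutely.

Since $\sqrt a-\sqrt{a'}=(a-a')/(\sqrt a+\sqrt{a'})$, on $|y|<1$ the function $F$ equals $y^r$ times an analytic function with value $2^{-|r|}$ at $0$. Let $C_\alpha$ be the Taylor coefficients of $F$. Then
$$F(y)=\sum_{\alpha\ge r,\ |\alpha|<K}C_\alpha y^\alpha+O(|y|^K)$$
on the whole set where the radicands are nonnegative. For $|y|\le\frac12$ this is Taylor's formula. For $|y|\ge\frac12$ it holds because $|F(y)|\le|y|^{|r|/2}$.

Insert this expansion into (10), and bound the error by (11). ∎

## 4. Proof of Theorem 1(b) and (c)

### Continuation and residues

By linearity, we may take $b=\delta^{r_1}(A_1)\cdots\delta^{r_k}(A_k)$ as in (b). By (5) and (W2), $T_\alpha$ is a finite sum of terms
$$L(\partial^{\beta_1}f_1\star\cdots\star\partial^{\beta_k}f_k)\,w,$$
where the words $w$ have length at most $|\alpha|$ and do not depend on the $f_i$.

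Apply Lemma 2. Up to $O(n^{-\infty})$, the $\alpha$-th term of (9) is a finite linear combination of powers of $\lambda_n$. The exponents lie in $\frac12\mathbb Z$ and are at most
$$\frac{|r|}2-|\alpha|+\Big(m-1+\frac{|\alpha|}2\Big)\le m-1.$$
The coefficients are linear combinations of the integrals (2). Since $K$ is arbitrary, this proves (3), with each $\kappa_j(b)$ a finite linear combination of the integrals (2).

Now $\zeta_b(z)=\sum_n\lambda_n^{-z/2}\operatorname{Tr}(bP_n)$. So for every $J$,
$$\zeta_b(z)=\sum_{j<J}\kappa_j(b)\sum_n\lambda_n^{-1-(z-d+j)/2}+\big(\text{a function holomorphic for }\Re z>d-J\big).$$
The series $\sum_n(1+2\Omega n)^{-s}$ is $(2\Omega)^{-s}$ times a Hurwitz zeta function. Its only singularity is a simple pole at $s=1$, with residue $1/(2\Omega)$. Hence $\zeta_b$ is meromorphic on $\mathbb C$, its poles are simple and lie in $d-\mathbb N$, and
$$\operatorname*{Res}_{z=d-j}\zeta_b(z)=\kappa_j(b)/\Omega.$$
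This proves (b). ∎

### Every pole occurs

Let $e=L(h)$, where $h$ is the Gaussian idempotent. By (5) and the Leibniz rule,
$$e\gamma_\mu=L(h)\,[D,L(x_\mu\star h)]-L(h\star x_\mu)\,[D,L(h)]\in\Psi.$$
The algebra $\Psi$ is stable under $\delta$, and $e\gamma_\mu=\gamma_\mu e=e\gamma_\mu e$. Therefore
$$e\,\delta(\gamma_\mu)\,e=\delta(e\gamma_\mu)-\delta(e)\,e\gamma_\mu-e\gamma_\mu\,\delta(e)\in\Psi.$$

Fix $\mu,\rho$ with $\Theta_{\mu\rho}\ne0$. Given $j\in\mathbb N$, let $\varepsilon\in\{0,1\}$ be its parity, and put
$$b=e\gamma_\rho^{\varepsilon}\,\big(e\,\delta(\gamma_\mu)\,e\big)^j\in\Psi.$$
Apply Lemma 3, with $|r|=j$. In $T_\alpha$, at least $j$ of the derivations $\nabla$ act on matrices, where they create no letters. So the words that occur have length at most $|\alpha|-j$. By Lemma 2, the $\alpha$-th term of (9) is $O(\lambda_n^{m-1-|\alpha|/2})$.

Only $\alpha=r$ therefore contributes to $\kappa_j(b)$. By the last assertion of Lemma 2, $\kappa_j(b)$ is a nonzero multiple of $\operatorname{tr}(\gamma_\rho^\varepsilon\sigma^j)$, where
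$$\sigma=[N,\gamma_\mu]=s_\mu^++\tfrac{i\Omega}2\sum_\nu\Theta_{\nu\mu}s_\nu^-.$$
The $2d$ matrices $s^\pm_\nu$ anticommute pairwise, and $(s_\nu^\pm)^2=\pm1$. Hence
$$\sigma^2=1+\tfrac14\Omega^2\sum_\nu\Theta_{\nu\mu}^2,\qquad \operatorname{tr}(\gamma_\rho\sigma)=2^d\,i\,\Omega\,\Theta_{\mu\rho}.$$
The first is a positive scalar and the second is nonzero. So $\kappa_j(b)\ne0$ for both parities of $j$, and $d-j$ is a pole of $\zeta_b$. This proves (c). ∎

## 5. Proof of Theorem 2

We compare $\Delta$ with an oscillator that commutes with the algebra and has only $m$ degrees of freedom.

Choose orthonormal coordinates in which $\Theta=\bigoplus_{j=1}^m\theta_j\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ with $\theta_j>0$. We use the following standard properties of Weyl quantization [F, Chapters 1–2].

- The map $\operatorname{Op}$ is a constant multiple of a unitary from $L^2(\mathbb R^d)$ onto the space $\mathcal K\otimes\overline{\mathcal K}$ of Hilbert–Schmidt operators on $\mathcal K=L^2(\mathbb R^m)$.
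- It turns $\star$ into the operator product, and $x_{2j-1},x_{2j}$ into the $j$-th position and momentum operators, scaled to have commutator $i\theta_j$.
- For $f\in\mathcal A$, the operator $\operatorname{Op}(f)$ is trace class, with trace $\int f\big/\prod_j(2\pi\theta_j)$.

Thus $\mathcal H=\mathcal K\otimes\mathcal K'$ with $\mathcal K'=\overline{\mathcal K}\otimes\bigwedge\mathbb C^d$. In this decomposition $L(f)=\operatorname{Op}(f)\otimes1$, and right multiplications act on $\mathcal K'$.

**The comparison operator.** Left and right $\star$-multiplication by the coordinates are $X=x+\frac i2\Theta\partial$ and $Y=x-\frac i2\Theta\partial$. Up to an additive matrix,
$$\Delta=-\partial^2+\Omega^2x^2=|\Theta^{-1}(Y-X)|^2+\tfrac14\Omega^2|X+Y|^2.$$
Let $H_0$ be the result of setting $X=0$:
$$H_0=\sum_{j=1}^m\big(\theta_j^{-2}+\tfrac14\Omega^2\big)\big(Y_{2j-1}^2+Y_{2j}^2\big).$$
This is a harmonic oscillator on $\mathcal K'$. Its eigenvalues are
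$$\sum_j\omega_j(l_j+\tfrac12),\quad l\in\mathbb N^m,\qquad\text{where }\omega_j=2\theta_j^{-1}\big(1+\tfrac14\Omega^2\theta_j^2\big),$$
each repeated $2^d$ times. Write $H_0^{-m}=1\otimes B$. Counting lattice points in a simplex, we find that the $n$-th eigenvalue of $B$ is asymptotic to $C/n$, where
$$C=\frac{2^d}{m!\prod_j\omega_j}=\frac{2^m\sqrt{\det g}\,\prod_j\theta_j}{m!}.$$

Let $S$ be a trace-class operator on $\mathcal K$ with singular values $s_i$. The number of singular values of $S\otimes B$ exceeding $t$ is at most $\sum_iC's_i/t=C'\|S\|_1/t$. So the $n$-th singular value of $S\otimes B$ is $O(\|S\|_1/n)$.

The functional $S\mapsto\operatorname{Tr}_\omega(S\otimes B)$ is therefore continuous in trace norm. It equals $C$ on rank-one orthogonal projections, whose span is dense. Hence
$$\operatorname{Tr}_\omega(S\otimes B)=C\operatorname{Tr}S. \tag{12}$$

**The comparison.** The difference $H_0^m-\Delta^m$ is a polynomial of degree at most $d$ in $X,Y$, with matrix coefficients. Each of its monomials of degree $d$ contains some $X_\mu$. Move this factor to the left, which produces only terms of lower degree, and use $L(f)X_\mu=L(f\star x_\mu)$. We obtain a finite sum
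$$L(f)\,(H_0^m-\Delta^m)=\sum_iL(f_i)\,w_i,$$
with $f_i\in\mathcal A$ and words $w_i$ of length at most $d-1$.

Multiply by $H_0^{-m}$ on the left and by $\Delta^{-m}=\Lambda^{-d}$ on the right. Since $H_0$ commutes with $L(f)$,
$$L(f)\Lambda^{-d}=\operatorname{Op}(f)\otimes B+\sum_i\big(\operatorname{Op}(f_i)\otimes B\big)\,w_i\Lambda^{-d}.$$
By (W1), each $w_i\Lambda^{-d}$ is compact. So the first term has singular values $O(1/n)$, while the others have singular values $o(1/n)$ and zero Dixmier trace. By (12),
$$\operatorname{Tr}_\omega\big(L(f)\Lambda^{-d}\big)=C\operatorname{Tr}\operatorname{Op}(f)=\frac{\sqrt{\det g}}{\pi^m\,m!}\int f.\qquad∎$$

## 6. A remark on scope

The paper [GW] also discusses orientability and a real structure, and computes a spectral action. These are separate from the two theorems, and we do not rederive them.

The KO-dimension, stated in [GW] as $2d \bmod 8$, needs one qualification. Let $J$ be complex conjugation, taken in the Fock basis of the $\eta_\mu$. Then $J^2=1$, and $J$ commutes with $D$ and with the grading $(-1)^{N_f}$. Moreover $JL(f)J$ is right multiplication by $\bar f$, so (5) gives the first-order condition. This is a real structure of KO-dimension $0$, which equals $2d\bmod 8$ when $4\mid d$.

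For $d\equiv2\pmod4$, KO-dimension $2d$ would require an antiunitary that commutes with $D$ and has square $-1$. No such operator exists, because $\ker D$ is one-dimensional.
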